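\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Existence results for singular super-Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence theorems for the super-Liouville system of Jost, Wang and Zhou, with its original signs, on compact spin surfaces that may have boundary and conical singularities. With a finite multiplet of spinors, the system has solutions of arbitrarily large area in the subcritical case and, under a topological condition, for all non-critical supercritical angles. With a single spinor, we solve it on discs and spheres in the first supercritical range, on a finite cover of every closed hyperbolic surface, and on an open set of conformal structures in every genus at least three. The main tools are a Moser--Trudinger inequality on level sets of Dirac eigenvalues and a quantization theorem that allows the area to diverge.
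\end{abstract}

\maketitle

\section{Introduction}

For Liouville type equations, energy quantization is one half of an existence theory. The other half is an improved Moser--Trudinger inequality, which detects the topology of the functional; see \cite{DJLW,DM,BDM}. For the super-Liouville equations the first half is well developed, and Jost, Zhou and Zhu \cite{JZZ2} name variational existence as its purpose. In this paper we supply the second half.

Let $(M,\A,g)$ be a compact connected Riemann surface with a spin structure and with possibly empty boundary. The conformal metric $g$ has conical singularities with divisor $\A=\sum\alpha_jq_j$, where $\alpha_j>0$; the case $\A=0$ is allowed. The {\bf super-Liouville functional} is
\[
E_B(u,\psi)=\int_M\Big\{\frac12|\nabla u|^2+K_gu+\la (D_g+e^u)\psi,\psi\ra-e^{2u}\Big\}dv+\int_{\partial M}\{h_gu-ce^u\}d\sigma ,
\]
where $D_g$ is the Dirac operator and $K_g$, $h_g$ are the Gaussian and geodesic curvatures. Away from the $q_j$, its Euler--Lagrange system with the chirality boundary condition $B\psi=0$ is
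\begin{equation}\label{SL}
\left\{\begin{array}{rcll}
-\Delta_gu&=&2e^{2u}-e^u|\psi|^2-K_g&\text{in }M,\\
D_g\psi&=&-e^u\psi&\text{in }M,\\
\partial u/\partial n&=&ce^u-h_g&\text{on }\partial M,\\
B\psi&=&0&\text{on }\partial M.
\end{array}\right.
\end{equation}
We allow $\psi=(\psi^1,\dots,\psi^N)$ to be a multiplet of $N$ spinors, with $|\psi|^2=\sum|\psi^a|^2$. The system of \cite{JWZ,JZZ2} is the case $N=1$. A solution is \emph{nontrivial} if $\psi\not\equiv0$. Throughout the paper we assume $0\le c<\frac12$.

When $\psi=0$, (\ref{SL}) asks for a conical metric of constant positive curvature, a problem studied variationally in \cite{Tr,BDM}. When $\psi\ne0$, the blow-up analysis was carried out in \cite{JWZ} for closed surfaces, in \cite{JWZZ,LZ} for surfaces with boundary, and in \cite{JZZ1,JZZ2} for conical singularities. Existence theorems are due to Jevnikar, Malchiodi and Wu \cite{JMW1,JMW2}, to Han, Wu and Zhou \cite{HWZ}, and to Han and Zhou \cite{HZ}. They concern different equations: the term $e^u|\psi|^2$ has the opposite sign, and in negative Euler characteristic so does $e^{2u}$. For (\ref{SL}) itself we know of no nontrivial solutions in the literature besides explicit ones, such as Killing spinors on the round sphere. The difficulty is that $E_B$ is strongly indefinite in $\psi$ and also unbounded below in $u$.

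Put $\omega=4\pi$ if $\partial M=\emptyset$, and $\omega=2\pi$ otherwise. For $p\in M$, put $\omega_p=4\pi$ if $p$ is an interior point and $\omega_p=2\pi$ if $p\in\partial M$. The total curvature is
\[
\rho=2\pi(\chi(M)+|\A|),\qquad |\A|=\sum_{q_j\notin\partial M}\alpha_j+\frac12\sum_{q_j\in\partial M}\alpha_j,
\]
and the set of quantized values found in \cite{JZZ1,JZZ2} is
\[
\Gamma=\Big\{n\omega+\sum_je_j\,\omega_{q_j}(1+\alpha_j)\ :\ n=0,1,2,\dots,\ e_j\in\{0,1\}\Big\}.
\]
Our main result is the following.

\begin{thm}\label{main}
Assume one of the following conditions:
\begin{itemize}
\item[(i)] $\rho<\omega$;
\item[(ii)] $\rho\notin\Gamma$, and $\partial M$ has at least two components, one of which contains no $q_j$;
\item[(iii)] $\rho\notin\Gamma$, and $M$ is closed, has positive genus and carries no harmonic spinors.
\end{itemize}
Then for every sufficiently large $k$, the system (\ref{SL}) has a nontrivial solution $(u_k,\psi_k)$ with a finite multiplet $\psi_k$, such that $1$ is the $k$-th positive Dirac eigenvalue of $e^{2u_k}g$. Moreover $\int_Me^{2u_k}dv\ge k/C$.
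\end{thm}

Case (i) contains every smooth compact surface other than the sphere and the disc, with every spin structure. Cases (ii) and (iii) allow arbitrarily large angles.

The number of spinors in $\psi_k$ is at most the multiplicity of the eigenvalue. We do not prove that one spinor always suffices, so the case $N=1$ on an arbitrary surface remains open. We do obtain $N=1$ in the next two theorems.

\begin{thm}\label{disc}
Let $M$ be a disc and $Z=\partial M$, or let $M$ be a sphere and $Z=M$. Assume that $\omega<\rho<2\omega$ and that $\omega(1+\alpha_j)<\rho$ for every $q_j\in Z$. Then (\ref{SL}) has a solution with $N=1$ whose spinor has no zeros.
\end{thm}

For the sphere, the hypotheses say that $0<\sum\alpha_j<2$ and that each $\alpha_j$ is less than the sum of the others.

\begin{thm}\label{cover}
{\rm(i)} Let $M$ be closed and $\rho<0$; for example, let $M$ be any smooth closed spin surface of genus at least two. For every sufficiently large prime $p$ there is a connected unramified cyclic cover of degree $p$ on which (\ref{SL}), with the lifted data, has a nontrivial solution with $N=1$.

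{\rm(ii)} In every genus at least three there is a nonempty open set of smooth closed spin Riemann surfaces on which (\ref{SL}) has a nontrivial solution with $N=1$.
\end{thm}

To describe the proofs we pass to a smooth background metric $g_0$ of area one. In Section \ref{pre} we write the unknown metric as $V^2g_0$ with $V=e^{u+G}$, where $G$ is a fixed function that carries the singularities. With this new unknown $u$, (\ref{SL}) becomes the case $\theta=1$ of
\begin{equation}\label{SLt}
\left\{\begin{array}{ll}
-\theta\Delta u=2V^2-V|\Psi|^2-\rho,\qquad D\Psi=-V\Psi&\text{in }M,\\
\theta\,\partial u/\partial n=cV,\qquad B\Psi=0&\text{on }\partial M.
\end{array}\right.
\end{equation}
Let $\lambda_k(u)$ be the $k$-th positive eigenvalue of the problem $-D\Psi=\lambda V\Psi$, $B\Psi=0$. We look for critical points of
\[
J_\theta(u)=\frac\theta2\int_M|\nabla u|^2+\rho\int_Mu-\int_MV^2-c\int_{\partial M}V
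\quad\text{on}\quad \N_k=\{u:\lambda_k(u)=1\}.
\]
The spinor then reappears as a Lagrange multiplier. The key point is that on $\N_k$ the area costs only about half of the Dirichlet term.

\begin{thm}\label{eig}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $k\ge1$ and $u\in W^{1,2}(M)$,
\[
\lambda_k(u)^2\int_MV^2\le\Big(\frac14+\varepsilon\Big)\int_M|\nabla u|^2+C_\varepsilon k .
\]
\end{thm}

Agricola and Friedrich \cite{AF} proved bounds of this type for the first eigenvalue in genus zero and one. We combine their test spinors with a theorem of Grigor'yan, Nadirashvili and Sire \cite{GNS}. A truncated version of the estimate shows that the Moser--Trudinger constants survive on $\N_k$ without loss.

In the supercritical case we cannot apply the quantization theorem of \cite{JZZ2}, because we have no a priori area bound. We use its Pohozaev identity on exponentially small circles instead.

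\begin{thm}\label{quant}
Assume that $\ker D=0$, which always holds if $\partial M\ne\emptyset$, and that $0<\rho\notin\Gamma$. Fix $k$. Let $(u_i,\Psi_i)$ solve (\ref{SLt}) with $\theta_i\to1$ and any finite numbers of spinors. If $u_i\in\N_k$ and $J_{\theta_i}(u_i)\le C$, then $u_i$ is bounded in $W^{1,2}(M)$.
\end{thm}

Sums of squares of eigenfunctions are familiar as multipliers in eigenvalue optimization; see \cite{NS,PT}, and \cite{KMP,Mar} for the Dirac operator. Our min-max scheme follows \cite{DJLW,DM,BDM} and uses Struwe's monotonicity argument \cite{St}.

\section{Preliminaries}\label{pre}

Let $g_0$ be a smooth conformal metric of area one, with constant curvature and geodesic boundary. All operators, norms and integrals now refer to $g_0$. We write $\bar u=\int_Mu$, and $\|\cdot\|$ for the $L^2$ norm. Let $\hat M$ be the double of $M$, with $\hat M=M$ if $M$ is closed. Functions are extended evenly to $\hat M$.

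Let $G$ be the even solution of
\[
\Delta G=2\pi\sum\alpha_j\delta_{q_j}-2\pi|\A|\quad\text{on }\hat M,\qquad\max G=0,
\]
where the sum includes the mirror images of the interior points $q_j$. In an isothermal coordinate centered at $q_j$, the function $G-\alpha_j\log|x|$ is smooth. We need two facts about $G$.

First, if $w$ is Lipschitz and vanishes near the $q_j$, then
\begin{equation}\label{G1}
\int_M\nabla G\cdot\nabla w=2\pi|\A|\int_Mw .
\end{equation}
Second, there is a smooth vector field $X$ with
\begin{equation}\label{G2}
|X|\le1,\qquad X=n\ \text{ on }\partial M,\qquad X\cdot\nabla G\le C .
\end{equation}
To obtain it, cut off $-\nabla\operatorname{dist}(\cdot,\partial M)$ in a thin collar. In half-disc coordinates at a corner, this field is a nonpositive multiple of $\partial_{x_2}$ up to $O(x_2)$, so $X\cdot\nabla\log|x|\le C$.

If $g=e^{2\phi}g_0$, we replace $u$ by $u+\phi-G$ and $\psi$ by $\Psi=e^{\phi/2}\psi$. By conformal covariance, (\ref{SL}) becomes (\ref{SLt}) with $\theta=1$. As in \cite{JZZ2}, a solution means a weak solution of this system with $u\in W^{1,2}$ and $\Psi\in W^{1,4/3}$. Since $V$ and its trace lie in every $L^p$, elliptic theory shows that $u$ and $\Psi$ are $C^1$ on $M$ and smooth away from the $q_j$.

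In a flat coordinate $z$, with $\partial M$ on the real axis, we use the representation
\[
D(\Psi_+,\Psi_-)=2i(\partial_z\Psi_-,\partial_{\bar z}\Psi_+),\qquad B\Psi=0\iff\Psi_+=-\Psi_- .
\]
The other chirality condition, $\Psi_+=\Psi_-$, is treated in the same way. The boundary condition is self-adjoint and elliptic \cite{HMR}. The reflection $\mathcal R\Psi(z)=-(\Psi_-,\Psi_+)(\bar z)$ commutes with $D$ and reduces boundary estimates to interior ones.

The map $(\Psi_+,\Psi_-)\mapsto(\overline{\Psi_-},\overline{\Psi_+})$ preserves the boundary condition and anticommutes with $D$. Hence the weighted spectrum is symmetric about $0$. If $\partial M\neq\emptyset$ and $\Psi\in\ker D$, then $\Psi_+\overline{\Psi_-}\,dz$ is a holomorphic one-form that restricts to $-|\Psi_+|^2ds$ on $\partial M$. By Stokes' theorem $\Psi$ vanishes on $\partial M$, and so $\Psi\equiv0$.

Let $S$ be the Green operator of $-D$, set equal to zero on $\ker D$. It is bounded from $L^{4/3}$ to $L^4$ and from $L^1$ to $L^1$. Let $\Pi_u$ be the orthogonal projection of $L^2$ onto $(V^{1/2}\ker D)^\perp$, and put
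\[
T_u=\Pi_uV^{1/2}SV^{1/2}\Pi_u .
\]
This operator is compact and self-adjoint. We have $T_u\zeta=\lambda^{-1}\zeta$ exactly when $\zeta=V^{1/2}\Psi$ with $-D\Psi=\lambda V\Psi$ and $B\Psi=0$. Thus $1/\lambda_k(u)$ is the $k$-th largest eigenvalue of $T_u$, counted with complex multiplicity. Note that $\lambda_k(u+s)=e^{-s}\lambda_k(u)$ for $s\in\R$.

\begin{lm}\label{spec}
{\rm(i)} $\lambda_k$ is locally Lipschitz and weakly sequentially continuous on $W^{1,2}(M)$.

{\rm(ii)} Every element of the Clarke gradient of $-\log\lambda_k$ at $u$ has the form $\eta\mapsto\int\eta V|\Psi|^2$, where $\Psi$ is a finite multiplet of $\lambda_k(u)$-eigenspinors with $\int V|\Psi|^2=1$.

{\rm(iii)} $\lambda_k(u)^2\int V^2\ge k/C$.

{\rm(iv)} If $\lambda_k(u)\ge1$, then the form $Q(\Phi)=\int V^{-1}|D\Phi|^2-V|\Phi|^2$, on spinors with $B\Phi=0$, has complex index at most $2k+\dim\ker D$.
\end{lm}

\begin{proof}
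By the Moser--Trudinger inequality, the map $u\mapsto V^{1/2}\in L^4$ is $C^1$ and sends weakly convergent sequences to strongly convergent ones. The same then holds for $u\mapsto T_u$ in operator norm. This gives (i).

For (ii), let a dot denote differentiation in the direction $\eta$, and let $T_u\zeta=\lambda^{-1}\zeta$. Then $V^{1/2}SV^{1/2}\zeta=\lambda^{-1}\zeta+V^{1/2}\kappa$ for some $\kappa\in\ker D$. Since $\la\dot\Pi\zeta,\zeta\ra=0$ and $\dot\Pi V^{1/2}\kappa=-\frac12\Pi\eta V^{1/2}\kappa$, we obtain
\[
\la\dot T\zeta,\zeta\ra=\lambda^{-1}\int\eta|\zeta|^2 .
\]
Along a line in the direction $\eta$, the derivative of $-\log\lambda_k$ therefore equals $\int\eta|\zeta|^2$ almost everywhere, for some unit $k$-th eigenvector $\zeta$. Such eigenvectors subconverge when the base point tends to $u$. So the Clarke directional derivative at $u$ is at most the maximum of $\int\eta|\zeta|^2$ over the unit sphere of the eigenspace. By separation, the Clarke gradient lies in the convex hull of the functions $|\zeta|^2$. These form a compact subset of a finite-dimensional space, and (ii) follows.

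For (iii) we use Cwikel's theorem \cite{Cw}: on $\R^2$, the $k$-th singular value of $f(x)h(-i\nabla)$ is at most $Ck^{-1/4}\|f\|_{L^4}\|h\|_{L^{4,\infty}}$. By extension and a partition of unity, the $k$-th singular value of $V^{1/2}:H^{1/2}(M)\to L^2$ is at most $Ck^{-1/4}\|V\|^{1/2}$. Since $|S|^{1/2}$ maps $L^2$ to $H^{1/2}$, we get $1/\lambda_k\le Ck^{-1/2}\|V\|$.

For (iv), put $\xi=-V^{-1/2}D\Phi$, so that $T_u\xi=\Pi_uV^{1/2}\Phi$. Impose $V^{1/2}\Phi\perp V^{1/2}\ker D$. Impose also that $\xi$ is orthogonal to the eigenvectors of $T_u$ with eigenvalue of modulus larger than one; there are at most $2(k-1)$ of them. Then $Q(\Phi)=\|\xi\|^2-\|T_u\xi\|^2\ge0$.
\end{proof}

We parametrize $\N_k$ by $H=\{v\in W^{1,2}(M):\bar v=0\}$ through $u(v)=v+\log\lambda_k(v)$, and set $F_\theta(v)=J_\theta(u(v))$. A point $v$ is \emph{critical} if $0$ belongs to the Clarke gradient $\partial F_\theta(v)$; see \cite{Cl}. We write
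\[
A=\int_MV^2,\qquad L=\int_{\partial M}V,\qquad\mu=2A+cL-\rho .
\]

\begin{lm}\label{crit}
{\rm(i)} If $v$ is critical and $\mu>0$ at $u=u(v)$, then $(u,\Psi)$ solves (\ref{SLt}) for a finite multiplet $\Psi$ with $\int V|\Psi|^2=\mu$.

{\rm(ii)} If $v_i$ is bounded in $H$, $\theta_i\to\theta>0$ and $\operatorname{dist}(0,\partial F_{\theta_i}(v_i))\to0$, then $v_i$ subconverges strongly to a critical point of $F_\theta$.
\end{lm}

\begin{proof}
We have $J_\theta'(u)[1]=-\mu$. By the chain rule and Lemma \ref{spec}(ii), each element of $\partial F_\theta(v)$ has the form
\begin{equation}\label{grad}
\eta\mapsto J_\theta'(u)[\eta]+\mu\int\eta V|\Psi|^2,\qquad D\Psi=-V\Psi,\quad\int V|\Psi|^2=1 .
\end{equation}
This expression vanishes on constants. Replacing $\Psi$ by $\sqrt\mu\,\Psi$ proves (i).

In (ii) we may assume that $u(v_i)$ converges weakly, so that $V_i\to V$ in every $L^p$. A normalized eigenspinor equals $S(V_i\Psi)+\kappa$ with $\kappa\in\ker D$. The first term is bounded in $L^4$. Hence $\int V_i|\kappa|^2$ is bounded, and so is $\kappa$, because $V>0$ almost everywhere. Thus the densities $V_i|\Psi_i|^2$ in (\ref{grad}) are bounded in $L^{4/3}$. All terms of (\ref{grad}) except $\theta_i\int\nabla v_i\cdot\nabla\eta$ are then precompact in $H^*$, so $v_i$ subconverges strongly. The limit is critical because the Clarke gradient has closed graph.
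\end{proof}

\section{Eigenvalue Estimate and Moser--Trudinger Inequality}

For $t\in\R$ we cut the conformal factor at height $e^t$:
\[
w=(\log V-t)_+,\qquad\tilde u=u-w,\qquad\tilde V=e^{\tilde u+G}=\min(V,e^t).
\]
If $u$ is smooth, then $w$ is Lipschitz and vanishes near the $q_j$. On $\{w>0\}$ we have $\nabla\tilde u=-\nabla G$. Hence (\ref{G1}) gives
\begin{equation}\label{split}
\|\nabla u\|^2=\|\nabla\tilde u\|^2+\|\nabla w\|^2-4\pi|\A|\int w,\qquad\int w\le e^{-t}A^{1/2}.
\end{equation}

\begin{prop}\label{area}
For smooth $u\in\N_k$, all $t\in\R$ and all $\varepsilon>0$,
\[
A\le\Big(\frac14+\varepsilon\Big)\|\nabla w\|^2+C_\varepsilon\Big(k+\int\tilde V^2\Big).
\]
\end{prop}

\begin{proof}
Fix a smooth spinor field $\varphi$ with $|\varphi|=1$ and $B\varphi=0$. It exists because the boundary condition defines a trivial complex line bundle over $\partial M$, and the fibre $S^3$ of the unit spinor bundle is simply connected. Let $\chi=\min(1,w/T)$, where $T$ is a large constant. For $\eta\in W^{1,2}(M,\C)$ put $\Phi=V^{1/2}\chi\eta\varphi$. Since $\nabla\log V=\nabla w$ on $\{w>0\}$,
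\[
V^{-1/2}|D\Phi|\le|\eta|\Big(\Big(\frac12+\frac1T\Big)|\nabla w|+C\Big)+2|\nabla\eta| .
\]
For $T=T(\varepsilon)$ this yields
\[
Q(\Phi)\le C_\varepsilon\int|\nabla\eta|^2-\int W|\eta|^2,\qquad W=\chi^2V^2-\Big(\frac14+\varepsilon\Big)|\nabla w|^2-C_\varepsilon .
\]
By Lemma \ref{spec}(iv), the Neumann operator $-\Delta-W/C_\varepsilon$ has at most $2k+\dim\ker D$ negative eigenvalues. On $\hat M$ it has at most twice as many, since Dirichlet eigenvalues dominate Neumann eigenvalues.

By \cite[Theorem 1.1]{GNS}, for every bounded potential $U$ of arbitrary sign on a closed surface, $-\Delta-U$ has at least $C^{-1}\int U$ negative eigenvalues, where $C$ depends only on the genus. Hence $\int W\le C_\varepsilon k$. Finally, $V^2\le\chi^2V^2+e^{2T}\tilde V^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{eig}.} Both sides are continuous in $u$ and invariant under adding constants. So we may assume that $u\in\N_k$ is smooth. Take $t=0$. Then $\int\tilde V^2\le1$, and $\|\nabla w\|^2\le\|\nabla u\|^2+CA^{1/2}$ by (\ref{split}). Insert this in Proposition \ref{area} and absorb the term $A^{1/2}$. \qed

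\medskip

From now on $k$ is fixed, and constants may depend on it. By Lemma \ref{spec}(iii) we can fix $a$ with $0<a<\inf_{\N_k}A$. For $u\in\N_k$ let $t=t(u)$ be the unique number for which
\[
\int\tilde V^2=a .
\]
Then $e^{2t}\ge a$, and $\tilde V\in L^2$ depends continuously on $u$.

\begin{prop}\label{MT}
Let $\delta=\frac18-\frac c4$, $0<\varepsilon\le\delta$ and $|\theta-1|\le\varepsilon$. For smooth $u\in\N_k$,
\begin{equation}\label{MT1}
J_\theta(u)\ge\Big(\frac12-\varepsilon\Big)\|\nabla\tilde u\|^2+\delta\|\nabla w\|^2+\rho\bar u-C_\varepsilon .
\end{equation}
Consequently, for all $u\in\N_k$,
\begin{equation}\label{MT2}
J_\theta(u)\ge\delta\|\nabla u\|^2+\rho\bar u-C,\qquad A+L\le C(1+\|\nabla u\|^2).
\end{equation}
\end{prop}

\begin{proof}
On $\{w>0\}$ we have $\nabla V=V\nabla w$. Elsewhere $\nabla V=\tilde V(\nabla\tilde u+\nabla G)$. Therefore (\ref{G2}) gives
\[
L=\int\operatorname{div}(VX)\le A^{1/2}\|\nabla w\|+a^{1/2}\|\nabla\tilde u\|+CA^{1/2}.
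\]
Together with Proposition \ref{area} and (\ref{split}), this implies
\[
A+cL+2\pi\theta|\A|\int w\le\Big(\frac14+\frac c2+\frac\delta2\Big)\|\nabla w\|^2+\frac\varepsilon2\|\nabla\tilde u\|^2+C_\varepsilon .
\]
Now (\ref{MT1}) follows from (\ref{split}). The inequalities (\ref{MT2}) follow for smooth $u$, and in general by density.
\end{proof}

We call $u\in\N_k$ \emph{$(l,s)$-spread} if there are $l$ subsets of $\hat M$, at mutual distances at least $s$, on each of which $\int\tilde V^2>s$.

\begin{lm}\label{spread}
Let $\rho<l\omega$ and $s>0$. There are $\varepsilon_0,\delta',C>0$ such that
\[
J_\theta(u)\ge\delta'\|\nabla u\|^2-C
\]
whenever $u\in\N_k$ is $(l,s)$-spread and $|\theta-1|\le\varepsilon_0$.
\end{lm}

\begin{proof}
If $\rho\le0$, use (\ref{MT2}) and Jensen's inequality $2\bar u\le\log A+C$.

Let $\rho>0$. Being spread is an open condition, so we may assume that $u$ is smooth. We use the localized Moser--Trudinger inequality that underlies the improvement of Chen and Li \cite{CL}. If $\Omega\subset\hat M$ and $\Omega'$ is its open $s/2$-neighborhood, then
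\[
\log\int_\Omega e^{2(f-\bar f)}\le\frac1{4\pi}\int_{\Omega'}|\nabla f|^2+\varepsilon\int_{\hat M}|\nabla f|^2+C_{\varepsilon,s}.
\]
Apply it to $f=\tilde u$ on each of the $l$ sets and add the results. Since $e^{2\tilde u}\ge\tilde V^2$, we obtain for every $\varepsilon>0$
\[
-l\omega\int_M\tilde u\le\Big(\frac12+\varepsilon\Big)\|\nabla\tilde u\|^2+C_\varepsilon .
\]
As $\bar u\ge\int_M\tilde u$ and $\rho<l\omega$, the claim follows from (\ref{MT1}).
\end{proof}

\section{Blow-up Value}

\noindent{\bf Proof of Theorem \ref{quant}.} By Lemma \ref{spec}(i) it suffices to bound $E=\|\nabla u_i\|^2$. Suppose that $E\to\infty$. We drop the index $i$ and pass to subsequences freely. From (\ref{MT2}) and the integrated scalar equation we get, for some $c_1>0$,
\begin{equation}\label{b1}
\bar u\le-c_1E,\qquad A+L+\int V|\Psi|^2\le CE .
\end{equation}

\noindent{\bf Step 1.} \emph{The spinor is exponentially small in $L^1$.}

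For a small fixed $p>0$, the Moser--Trudinger inequality gives
\[
\int V^p\le Ce^{p\bar u+Cp^2E}\le e^{-pc_1E/2}.
\]
Interpolating with $\int V^2\le CE$, we see that $\int V$ is exponentially small in $E$. Since $\ker D=0$, we have $\Psi^a=S(V\Psi^a)$. Hence, for some $c_2>0$,
\begin{equation}\label{b2}
\sum_a\|\Psi^a\|_{L^1}^2\le C\int V\int V|\Psi|^2\le e^{-c_2E}.
\end{equation}

\noindent{\bf Step 2.} \emph{Concentration in boundedly many exponentially small balls.}

Let $r=e^{-\varepsilon E}$, with $\varepsilon>0$ small and fixed. Cover $\hat M$ by balls $B_r(x)$ such that the balls $B_{4r}(x)$ have bounded overlap. Call a ball bad if $\int_{B_{4r}(x)}|\nabla u|^2\ge\varepsilon E$. There are at most $C/\varepsilon$ bad balls. Let $P$ consist of their centers, the points $q_j$, and the mirror images of all these points. Put $\Omega_s=\{\operatorname{dist}(\cdot,P)>s\}$.

The mean of $u$ over any $B_{4r}(x)$ differs from $\bar u$ by at most $C(E\log\frac1r)^{1/2}=C\sqrt\varepsilon E$. On a ball that is not bad, the scale-invariant Moser--Trudinger inequality therefore gives
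\[
\int_{B_{4r}}e^{8u}\le Cr^2e^{-8c_1E+C\sqrt\varepsilon E}.
\]
We also have the trace inequality $\int_{\partial M\cap B_r}e^{4u}\le C\int_{B_{4r}}e^{4u}(|\nabla u|+r^{-1})$.

In particular, $V$ is small in $L^8(\Omega_r)$. For $x\in\Omega_{2r}$, the local estimates for $D\Psi^a=-V\Psi^a$ then give
\[
\|\Psi^a\|_{L^\infty(B_{r/2}(x))}+\|\nabla\Psi^a\|_{L^2(B_{r/2}(x))}\le Cr^{-2}\|\Psi^a\|_{L^1}.
\]
The constants $c_1$ and $c_2$ do not depend on $\varepsilon$. So by (\ref{b2}), for $\varepsilon$ small enough,
\begin{equation}\label{b3}
\|V\|_{L^8(\Omega_{2r})}+\|V\|_{L^4(\partial M\cap\Omega_{2r})}+\|\Psi\|_{L^\infty(\Omega_{2r})}+\|\nabla\Psi\|_{L^2(\Omega_{2r})}\le r^{10}.
\end{equation}

\noindent{\bf Step 3.} \emph{Separation of clusters.}

We may assume that $P$ has fixed cardinality and that $\log d(p,p')/\log r$ has a limit in $[0,\infty]$ for all $p,p'\in P$. Positivity of this limit is an equivalence relation, and we call its classes clusters. A cluster contains at most one singular point of $\hat M$. If it contains one, we take that point as its center. Otherwise we take a nearest point of $\partial M$ if the cluster is its own mirror image, and any point of the cluster if it is not.

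Choose $\sigma\in(0,1)$ below all the positive limits, and put $R=r^{\sigma/4}$. Then the $2r$-neighborhood of each cluster lies in the ball $B_{R^3}(p)$ about its center $p$. Distinct centers in $\hat M$ are at distance at least $R^{1/4}$. Also $E=O(\log\frac1R)$.

Consider the measure $\nu=(2V^2-V|\Psi|^2)\,dv+cV\,d\sigma$ on $M$. It has mass $\rho$, and total variation at most $CE$ by (\ref{b1}). For each center $p\in M$ put $m_p=\nu(B_{R^3}(p))$. By (\ref{b3}),
\begin{equation}\label{b4}
\sum_pm_p=\rho+o(1).
\end{equation}
Fix $p$ and an isothermal disc or half-disc coordinate $x$ centered at $p$. On $\{R\le|x|\le2R\}$, Green's representation formula gives
\begin{equation}\label{b5}
\theta\nabla u=-\frac{2m_p}{\omega_p}\frac x{|x|^2}+e,\qquad\|e\|_{L^2(\{R\le|x|\le2R\})}\le CER^{3/4}.
\end{equation}
Indeed, the cluster at $p$ contributes the main term with a pointwise error $O(E)$. The other clusters and the mirror images contribute $O(ER^{-1/4})$. By (\ref{b3}), the rest of $\nu$ has norm $O(r^{10})$ in the dual of $W^{1,2}$.

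\medskip
\noindent{\bf Step 4.} \emph{The Pohozaev identity.}

We follow the computation in \cite[Proposition 4.1]{JZZ2}. Absorb the conformal factor of $g_0$ into $V$ and $\Psi$. Let $\alpha=\alpha_j$ if $p=q_j$, and $\alpha=0$ otherwise. On $\{|x|\le2R\}$ we have
\[
x\cdot\nabla u=x\cdot\nabla\log V-\alpha+O(R^{3/4}).
\]
Let $R\le s\le2R$. Multiplying the scalar equation by $x\cdot\nabla u$ and integrating, we get
\begin{equation}\label{b6}
\theta s\int_{|x|=s}\Big(|\partial_ru|^2-\frac12|\nabla u|^2\Big)=\alpha m_p-\int_{|x|<s}x\cdot\nabla\log V\,d\nu+o(1).
\end{equation}
The spinor $\Phi=\sum x_b\partial_b\Psi$ satisfies $B\Phi=0$ and $(D+V)\Phi=-(V+x\cdot\nabla V)\Psi$. Pairing this equation with $\Psi$ gives
\[
\Big|\int_{|x|<s}(V+x\cdot\nabla V)|\Psi|^2\Big|\le Cs\int_{|x|=s}|\Psi||\nabla\Psi| .
\]
We also integrate $x\cdot\nabla(V^2)$ by parts, and likewise $c\,x\cdot\nabla V$ along $\partial M$. It follows that the integral on the right of (\ref{b6}) equals $-\nu(\{|x|<s\})$, up to an error bounded by
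\[
Cs\int_{|x|=s}(V^2+|\Psi||\nabla\Psi|)+Cs\sum_{\partial M\cap\{|x|=s\}}V .
\]
By (\ref{b3}), the average of this error over $s\in[R,2R]$ tends to zero. Averaging (\ref{b6}) and using (\ref{b5}), we find
\[
\frac{m_p^2}{\theta\omega_p}=(1+\alpha)m_p+o(1).
\]
So each $m_p$ subconverges to $0$ or to $\omega_p(1+\alpha)$. By (\ref{b4}) this means $\rho\in\Gamma$, a contradiction. \qed

\section{Existence for the Global Super-Liouville Problem}

\begin{prop}\label{exist}
Under the hypotheses of Theorem \ref{main} or Theorem \ref{disc}, suppose that $\mu>0$ on $\N_k$. Then $F_1$ has a critical point.
\end{prop}

\begin{proof}
Every $u\in\N_k$ is $(1,a/2)$-spread. If $\rho<\omega$, then $F_1$ is coercive by Lemma \ref{spread} and weakly lower semicontinuous by Lemma \ref{spec}(i). So it has a minimizer. In the remaining cases $\ker D=0$, $\rho\notin\Gamma$, and $n\omega<\rho<(n+1)\omega$ for some $n\ge1$.

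\medskip
\noindent{\bf Step 1.} \emph{A moment map.}

In Theorem \ref{main}(ii), let $Z$ be a boundary component containing no $q_j$. In Theorem \ref{main}(iii), let $Z$ be a nonseparating smooth simple closed curve that avoids the $q_j$. In both cases there is a continuous map $f:M\to S^1\subset\C$ that restricts to a homeomorphism on $Z$. We put $m=(f,f^2,\dots,f^n)$.

In Theorem \ref{disc} we have $n=1$. There we let $m$ identify $M$ with the closed unit disc or with the unit sphere.

Let $K$ be the convex hull of $m(Z)$; it contains $0$ in its interior. Let $Z_n$ be the compact set of probability measures on $Z$ with at most $n$ atoms. We claim:
\begin{itemize}
\item[(a)] Each $y\in\partial K$ equals $\int m\,d\nu_y$ for a unique probability measure $\nu_y$ on $Z$, and $\nu_y\in Z_n$. By uniqueness, $\nu_y$ is continuous in $y$.
\item[(b)] $\int m\,d\nu\ne0$ for all $\nu\in Z_n$.
\item[(c)] There is $s>0$ such that every $u\in\N_k$ with $\mathcal M(u):=a^{-1}\int m\tilde V^2=0$ is $(n+1,s)$-spread.
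\end{itemize}
In the setting of Theorem \ref{main}, (a) is Carath\'eodory's description of the trigonometric moment body. A supporting hyperplane at $y$ gives a nonnegative trigonometric polynomial of degree at most $n$. It has at most $n$ zeros, these carry $\nu_y$, and the weights are determined by a Vandermonde system.

Next, suppose that $\int m\,d\nu=0$ for a probability measure $\nu$ on $M$. Then $\int\prod_{b=1}^n|f-z_b|^2d\nu>0$ for all $z_b\in S^1$, because this integral is the constant term of the trigonometric polynomial. So the support of $\nu$ has at least $n+1$ points. This gives (b). It also gives (c), by weak compactness of the set of such $\nu$.

In the setting of Theorem \ref{disc}, (a) and (b) are clear. A measure with $\int m\,d\nu=0$ either has two points in its support or is the Dirac mass at the center of the disc. In the second case its even extension has two points in its support. This gives (c).

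By (c) and Lemma \ref{spread}, there is $C_0$ such that $J_\theta\ge-C_0$ on $\{\mathcal M=0\}$ for all $\theta$ near $1$.

\medskip
\noindent{\bf Step 2.} \emph{Test functions.}

Let $\beta=1+\max\{\alpha_j:q_j\in Z\}$, with $\beta=1$ if there is no such $q_j$. In all cases $n\omega\beta<\rho$. For $y\in\partial K$ and large $\ell$, put
\[
\varphi_y(x)=\frac12\log\int_Z\frac{\ell^{2\beta}}{(1+(\ell\,d(x,z))^{2\beta})^2}\,d\nu_y(z).
\]
This depends continuously on $y$ in $W^{1,2}$. Let $d_y$ be the distance to the support of $\nu_y$. Then
\[
|\nabla\varphi_y|\le2\beta\min(\ell,1/d_y),\qquad e^{\varphi_y}\le\ell^{-\beta}d_y^{-2\beta}.
\]
Moreover $\int_{B_{1/\ell}(z)}e^{2G}\ge\ell^{-2\beta}/C$ for every $z\in Z$. Hence, uniformly in $y$,
\[
\frac12\|\nabla\varphi_y\|^2\le n\omega\beta^2\log\ell+C,\qquad\bar\varphi_y\le-\beta\log\ell+C,\qquad\int e^{2\varphi_y+2G}\ge\frac1C .
\]
Let $u_y=\varphi_y+s_y\in\N_k$, where $s_y=\log\lambda_k(\varphi_y)$. Its area satisfies $e^{2s_y}\le CA$, so $\rho s_y-A\le C$. Therefore
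\[
J_\theta(u_y)\le(\theta n\omega\beta-\rho)\beta\log\ell+C\le-C_0-2
\]
for $\theta$ near $1$ and $\ell$ large.

By (\ref{MT2}), $e^{2s_y}\le CA\le C\log\ell$. So, as $\ell\to\infty$, the probability measure $a^{-1}\tilde V^2dv$ belonging to $u_y$ has mass $o(1)$ on $\{d_y\ge\ell^{-1/4}\}$. Hence $\mathcal M(u_y)=\int m\,d\nu'+o(1)$ for a probability measure $\nu'$ carried by the support of $\nu_y$. All convex combinations of $\nu_y$ and $\nu'$ lie in $Z_n$. By (b), for large $\ell$ the segment from $y$ to $\mathcal M(u_y)$ misses $0$ for every $y\in\partial K$. We fix such an $\ell$.

\medskip
\noindent{\bf Step 3.} \emph{Min-max.}

Let $b(\theta)=\inf_\gamma\max_KF_\theta\circ\gamma$, where $\gamma$ runs over the continuous maps $K\to H$ with $\gamma(y)=\varphi_y-\bar\varphi_y$ on $\partial K$. By Step 2 and the Brouwer degree, $u(\gamma(K))$ meets $\{\mathcal M=0\}$. Thus $b(\theta)\ge-C_0$, while $F_\theta\circ\gamma\le-C_0-2$ on $\partial K$.

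The function $b$ is nondecreasing. Let $\theta$ be a point near $1$ where it is differentiable, and let $h\downarrow0$. Choose $\gamma_h$ with $\max F_{\theta+h}\circ\gamma_h\le b(\theta+h)+h$. Then $\max F_\theta\circ\gamma_h\to b(\theta)$. At each $v\in\gamma_h(K)$ with $F_\theta(v)\ge b(\theta)-h$, we have for small $h$
\[
\frac12\|\nabla v\|^2=\frac{F_{\theta+h}(v)-F_\theta(v)}h\le b'(\theta)+3 .
\]
So these points lie in a fixed ball of $H$, of radius $R_0$ say.

Suppose that $b(\theta)$ is not a critical value. By Lemma \ref{crit}(ii), there is $\eta\in(0,1)$ such that $\operatorname{dist}(0,\partial F_\theta)\ge\eta$ on the set $\{|F_\theta-b(\theta)|\le\eta,\ \|\nabla v\|\le R_0+2\}$. Take a locally Lipschitz pseudo-gradient field of length at most one on this set \cite{Ch}, and cut it off near the boundary of the set. Its descending time-one flow fixes $\gamma_h|_{\partial K}$. For small $h$ it pushes all of $\gamma_h(K)$ below the level $b(\theta)$, which is impossible.

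Hence there are $\theta_i\to1$ and critical points $v_i$ of $F_{\theta_i}$ at the bounded levels $b(\theta_i)$. By Lemma \ref{crit}(i) they give solutions of (\ref{SLt}). By Theorem \ref{quant} they are bounded. By Lemma \ref{crit}(ii) they subconverge to a critical point of $F_1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{spec}(iii), $A\ge k/C$ on $\N_k$. Hence $\mu\ge2A-\rho>0$ on $\N_k$ for large $k$. Now apply Proposition \ref{exist} and Lemma \ref{crit}(i). \qed

\section{Solutions with One Spinor}

On a closed surface, the map $j(\Psi_+,\Psi_-)=(\overline{\Psi_-},-\overline{\Psi_+})$ commutes with $D$. The spinors $\Psi$ and $j\Psi$ are pointwise orthogonal and have equal length. So if an eigenspace is spanned by $\Psi$, or by $\Psi$ and $j\Psi$, then all its elements have proportional length functions. In that case a multiplet can be replaced by a single eigenspinor without changing $|\Psi|^2$.

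\begin{lm}\label{simple}
Let $M$ be a sphere, and let $V$ be H\"older continuous and positive outside a finite set, with $\lambda_1=1$. Then a nonzero solution of $D\Psi=-V\Psi$ has no zeros, and the eigenspace is spanned by $\Psi$ and $j\Psi$.
\end{lm}

A related simplicity result for flat simply connected domains appears in \cite{AQ}.

\begin{proof}
Suppose that $\Psi(p)=0$. Use a stereographic coordinate $z$ with $p=\infty$, and put
\[
\Phi=(z\Psi_+,\bar z\Psi_-),\qquad\Phi'=(\bar z\Psi_+,z\Psi_-).
\]
Since $\Psi$ is $C^1$, these are bounded spinors on the sphere. In the flat coordinate,
\begin{equation}\label{comm}
D\Phi=-V\Phi',\qquad D\Phi'=-V\Phi+2i(\Psi_-,\Psi_+).
\end{equation}
By boundedness, the first equation holds weakly across $p$. It says that $T(V^{1/2}\Phi')=V^{1/2}\Phi$, where $T=V^{1/2}SV^{1/2}$.

Now $|\Phi|=|\Phi'|$ pointwise, and $T$ is self-adjoint with norm one. Therefore $T^2(V^{1/2}\Phi')=V^{1/2}\Phi'$, which means $D\Phi'=-V\Phi$. By (\ref{comm}), $\Psi\equiv0$. So evaluation at any point is injective on the eigenspace, whose complex dimension is therefore at most two.
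\end{proof}

\noindent{\bf Proof of Theorem \ref{disc}.} If $M$ is a disc, each eigenspace on the sphere $\hat M$ splits under $\mathcal R$ into eigenspaces for the two chirality conditions. The map $(\Psi_+,\Psi_-)\mapsto(\Psi_+,-\Psi_-)$ exchanges the two conditions and anticommutes with $D$, and both spectra are symmetric. So $\lambda_1$ is the same on $M$ and on $\hat M$, and first eigenspinors on $M$ extend to first eigenspinors on $\hat M$.

B\"ar's inequality \cite{Ba} states that $\lambda_1^2\cdot\text{area}\ge4\pi$ for every metric on the sphere. It extends to our weights because $T$ depends continuously on $V\in L^2$. For both the disc and the sphere it gives $A\ge\omega$ on $\N_1$, and hence $\mu\ge2\omega-\rho>0$. Proposition \ref{exist} and Lemma \ref{crit}(i) now give a nontrivial solution with $\lambda_1=1$. By Lemma \ref{simple}, we can replace its multiplet by a multiple of one nonzero component, and that component has no zeros. \qed

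\medskip

\noindent{\bf Proof of Theorem \ref{cover}.}

\noindent{\bf Step 1.} \emph{Operators with one small eigenvalue.}

For (i), consider $D_\xi=D+i\xi\cdot{}$, where $\xi$ is a real harmonic one-form. This is the Dirac operator twisted by a flat line bundle $L_\xi$, and every holomorphic line bundle of degree zero arises in this way. Its kernel has dimension $2h^0(K_M^{1/2}\otimes L_\xi)$; see \cite{Hi}. Let $g_M\ge2$ be the genus. A general effective divisor of degree $g_M-1$ has $h^0=1$, and the line bundles of that degree with $h^0=0$ form an open dense set. So there is $\xi_0$ with $\dim\ker D_{\xi_0}=2$ that is a limit of forms $\xi$ with $\ker D_\xi=0$. We put $d=1$.

For (ii), we use that a hyperelliptic surface of genus at least three has an even spin structure with $\dim\ker D=4$ \cite{BS}. For an even spin structure, the metrics with $\ker D=0$ are open and dense \cite{Mai}. We put $d=2$ and vary the conformal structure.

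In both cases, consider the invertible operators close to the singular one, and denote them again by $D$. They have eigenvalues $\pm\tau$ of multiplicity $d$, with $\tau>0$ as small as we wish. The rest of the spectrum stays uniformly away from $0$. Let $P_\pm$ be the eigenprojections of $-D$ for $\pm\tau$. By the embedding $H^{1/2}\subset L^4$,
\begin{equation}\label{c1}
T_u=\tau^{-1}V^{1/2}(P_+-P_-)V^{1/2}+R_u,\qquad\|R_u\|\le C\|V\| .
\end{equation}
Here and below, constants are uniform in the operator. The proofs of Theorem \ref{eig}, Lemma \ref{spec}(i),(ii),(iv) and Lemma \ref{crit} apply unchanged, since twisting adds only a bounded term in Proposition \ref{area}. In particular,
\begin{equation}\label{c2}
\|V\|^2\le\frac13\|\nabla u\|^2+C\qquad\text{on }\N_1 .
\end{equation}
As $\rho<0$, Jensen's inequality and (\ref{c2}) show that $J_1$ is coercive on $\N_1$. Let $u$ be a minimizer. Since $\mu>0$, it gives a nontrivial solution.

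\medskip
\noindent{\bf Step 2.} \emph{A spectral gap at the minimizer.}

Since $e^G\le1$, we have $\lambda_1(0)\ge\tau$. Testing with the constant function in $\N_1$ gives $J_1(u)\le\rho\log\tau$.

The operator $P_+-P_-$ is unitary on its range $\mathcal E$, and the unit vectors of $\mathcal E$ are uniformly bounded in $L^\infty$. By Jensen's inequality,
\[
\|V^{1/2}(P_+-P_-)V^{1/2}\|\ge\min_{\phi\in\mathcal E,\ \|\phi\|=1}\int V|\phi|^2\ge e^{\bar u-C\|\nabla u\|-C}.
\]
Since $\|T_u\|=1$, (\ref{c1}) and (\ref{c2}) now give $\bar u\le\log\tau+C\|\nabla u\|+C$. Hence
\[
\rho\log\tau\ge J_1(u)\ge\frac16\|\nabla u\|^2-C\|\nabla u\|+\rho\log\tau-C .
\]
It follows that $\|\nabla u\|\le C$, and then $\|V\|\le Ce^{\bar u}\le C\tau$.

The first term in (\ref{c1}) has only $d$ positive eigenvalues. Therefore $1/\lambda_{d+1}(u)\le\|R_u\|\le C\tau$. For small $\tau$ the first eigenspace thus has dimension at most $d$. By the remark at the start of this section, we may take $N=1$. This holds for a nonempty open set of operators, which proves (ii).

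\medskip
\noindent{\bf Step 3.} \emph{Removing the twist.}

In (i) we have solved the twisted system with one spinor for a nonempty open set of forms $\xi$. For every large prime $p$, this set contains a form whose periods lie in $\frac{2\pi}p\mathbb Z$ but do not all lie in $2\pi\mathbb Z$. Its holonomy defines a connected cyclic cover of degree $p$. On this cover $\xi=d\vartheta$ locally, with $e^{i\vartheta}$ single valued, and $D(e^{i\vartheta}\Psi)=e^{i\vartheta}D_\xi\Psi$. So $(u,e^{i\vartheta}\Psi)$ solves the untwisted system on the cover. \qed

\end{document}
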